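# Rigorous phase boundary and quasiparticle gap at the soliton transition with a density-dependent gauge field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons whose hopping depends on the density difference across a bond pass from a condensate to a soliton as the gauge coupling $\gamma$ grows. The location of this transition and the mode gap accompanying it have so far been obtained from numerics and trial states. Here we treat the mean-field lattice equation rigorously. For every phase of $\gamma$ and every repulsion $U\ge0$, the transition is first order and the quasiparticle band edge jumps to a positive value. The critical coupling obeys $\gamma_c\le U/2\sqrt2+\tfrac32\sqrt6\,J$, where $J$ is the hopping. Both coefficients are exact at strong repulsion, where we find the critical soliton in closed form. For imaginary $\gamma$ and $U=0$ we prove $1.88J<\gamma_c<1.90J$. For nearly imaginary $\gamma$ and weak repulsion, the whole quasiparticle spectrum, internal modes included, has a gap of order $|\gamma|$ right down to the transition.

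## I. INTRODUCTION

Optical lattices allow the tunneling of a condensate to be engineered [1], and periodic driving can make it depend on the local density [2]. Faugno and Ozawa introduced a gauge field set by the density *difference* of neighboring sites [3], whose quantum dynamics has since been studied [4].

Faugno, Salerno and Ozawa derived the corresponding discrete nonlinear Schrödinger equation (D⁴NLSE) and found a condensate-to-soliton transition [5]. Their numerics place it near $1.9J$ for imaginary $\gamma$, while their three-site ansatz gives about $2.5J$. Meena and Suthar added on-site repulsion and solved the Bogoliubov–de Gennes (BdG) equations on 110 sites [6]. They observed that a mode gap opens at the transition and widens with $|\gamma|$, and that repulsion raises the critical coupling. Rigorous thresholds are known for on-site nonlinearities [7], and lower bounds for a different nonlinear hopping [8]. To our knowledge, neither the threshold nor the gap of the D⁴NLSE has been established analytically.

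In this work we prove the first-order transition and the jump of the band edge throughout the phase diagram. We obtain the exact strong-repulsion boundary and enclose the imaginary-axis threshold to about one percent. We then prove the full mode gap in a region that contains the transition on that axis. The variational framework is Weinstein's [7], the completion of squares is in the spirit of Bogomolny [9], and the compactness arguments are standard [10,11].

Section II defines the model. Section III contains the results and their proofs, and Sec. IV concludes.

## II. MODEL HAMILTONIAN AND METHOD

On the infinite untrapped chain, let $n_j=|\Psi_j|^2$ with $\sum_jn_j=1$, and put $\Delta_j=n_{j+1}-n_j$ and $z_j=\Psi_{j+1}^*\Psi_j$. The D⁴NLSE of Refs. [5,6] is $i\dot\Psi_j=\partial H/\partial\Psi_j^*$ with

$$H=\sum_j\big[(-J+\gamma\Delta_j)z_j+{\rm c.c.}\big]+\frac U2\sum_jn_j^2 .\tag{1}$$

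Here $\gamma=\gamma_R+i\gamma_I=ge^{i\phi}$, $U\ge0$, and $J>0$ unless stated otherwise. Both $\gamma$ and $U$ are proportional to the atom number. Measured from the condensate value $-2J$, the energy is

$$G=JD+\tfrac U2I-gP,\tag{2}$$

$$D=\sum_j|\Psi_{j+1}-\Psi_j|^2,\qquad I=\sum_jn_j^2,\qquad P=-2\sum_j\Delta_j\,{\rm Re}(e^{i\phi}z_j).$$

Let $e=-\inf G$ be the binding energy. Spreading states show that $e\ge0$. By a *soliton* we mean a normalized minimizer of $G$. We define

$$\gamma_c(\phi,U)=\inf_{P>0}\frac{JD+UI/2}{P}.\tag{3}$$

Let $\Psi$ be a soliton with chemical potential $\mu$, and let $\mathcal H(v)$ be the second-order term of $H-\mu\sum n_j$ at $\Psi+v$. Write $\mathcal H=\frac12\langle X,\mathsf HX\rangle$ with $X=(v,v^*)$, so that the BdG matrix is $\sigma_z\mathsf H$. Gauge invariance and norm conservation split off the Goldstone block. The remaining *quasiparticle spectrum* is obtained by compressing $\mathsf H$ to $\langle\Psi,v\rangle=0$, and its distance from zero is the mode gap $\Delta E$.

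The compressed $\mathsf H$ is nonnegative because $\Psi$ is a minimizer. The nonzero spectrum of $\sigma_z\mathsf H$ therefore equals that of the self-adjoint operator $\mathsf H^{1/2}\sigma_z\mathsf H^{1/2}$. Hence it is real, and

$$\mathcal H(v)\ge c\|v\|^2\ \text{ for all }\langle\Psi,v\rangle=0\quad\Longrightarrow\quad\Delta E\ge c.\tag{4}$$

## III. RESULTS AND DISCUSSIONS

### A. Analytical details

Expanding the square verifies the identity

$$R\equiv\sqrt2\,I-P=\sqrt2\sum_j\Big|z_j+\frac{e^{-i\phi}}{\sqrt2}\Delta_j\Big|^2\ge0.\tag{5}$$

Thus $G=JD+(U/2\sqrt2)R-\delta P$, where $\delta=g-U/2\sqrt2$.

Next let $S_j=n_j+n_{j+1}$. The sum $\sum\Delta_jS_j$ telescopes to zero, so $P=\sum\Delta_j{\rm Re}[e^{i\phi}(S_j-2z_j)]$. Since $\Delta_j^2+|S_j-2z_j|^2=2S_j|\Psi_{j+1}-\Psi_j|^2$, we get

$$P\le(\max_jS_j)\,D.\tag{6}$$

Also $2n_{\max}\le\sum|\Delta_j|\le2\sqrt D$. Every normalized state with $G\le0$ consequently obeys

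$$\delta\ge J,\qquad n_{\max}\ge J/2\delta,\qquad D\ge n_{\max}^2.\tag{7}$$

Finally, separating the quadratic and quartic parts of $G$ shows that any vector of squared norm $m\le1$ satisfies

$$G\ge-m^2e+(1-m)JD.\tag{8}$$

**Lemma.** *Let the parameters converge to a limit with $g>0$ and with either $J>0$ or $e>0$. Any normalized sequence $\Psi^k$ with $G\le0$ and $G+e\to0$ has translates that converge in norm, along a subsequence, to a soliton.*

*Proof.* By (7), or by $-G\le\sqrt2g\,n_{\max}$, the peak density stays bounded below. Center each state at its peak and take a weak limit $\Phi$, of squared norm $m>0$. Locality gives $G(\Psi^k)=G(\Phi)+G(\Psi^k-\Phi)+o(1)$. Applying (8) to both terms yields $(1-m)[2me+JD(\Phi)]\le0$. Hence $m=1$. ∎

### B. Quasiparticle excitations

#### 1. Ground state energy

**Theorem 1.** *For every $\phi$ and $U\ge0$,*

$$\frac U{2\sqrt2}+J\le\gamma_c\le\frac U{2\sqrt2}+\frac{3\sqrt6}2J.\tag{9}$$

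*The function $\gamma_c$ is concave and increasing in $U$, and the region $g\le\gamma_c$ is convex in $(\gamma_R,\gamma_I,U)$. Solitons exist exactly when $g\ge\gamma_c$, and all of them have $D\ge1/54$. The transition is first order: $e=0$ for $g\le\gamma_c$, while $e\ge(g-\gamma_c)/(81\sqrt6)$ above it. For $g<\gamma_c$, the uniform condensate is the ground state of every sufficiently long ring.*

*Proof.* The lower bound in (9) follows from (7). For the upper bound, put $q_*=2-\sqrt3$ and

$$\Psi^\star_j=3^{-1/4}q_*^{|j|/2}e^{ij\phi}\times\begin{cases}1,&j\ge0,\\(-1)^j,&j<0.\end{cases}\tag{10}$$

This state is normalized, has $I=I_*\equiv2/(3\sqrt3)$, and annihilates every square in (5). Whenever $R=0$, the sum $\sum z_j$ telescopes to zero, so $D=2\sum n_j$. Substitution in (3) gives the upper bound.

Concavity, monotonicity and convexity hold because $G$ is affine in the couplings and $I>0$. For $g<\gamma_c$ every normalized state has $G>0$, so the infimum zero is not attained. The Lemma supplies solitons for $g>\gamma_c$, and then at $\gamma_c$ by taking $g\downarrow\gamma_c$.

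At threshold, (7) and (9) give $D\ge1/54$ and $P\ge JD/\delta\ge1/(81\sqrt6)$. Using a threshold soliton as a trial state proves the bound on $e$. Comparing minimizers at two values of $J$ shows that $D$ cannot decrease when $J$ decreases. Every point of the soliton phase is reached from the boundary by lowering $J$, so $D\ge1/54$ throughout.

On a ring of $L$ sites, (6) remains valid. If $g\max S_j\le J/2$, then $G\ge JD/2+U/2L$, and the uniform state, with $G=U/2L$, is optimal. Otherwise $D$ is bounded below independently of large $L$. Emptying the least occupied site opens the ring at a cost $O(L^{-1/2})$. Equation (8) at $\gamma_c$ then gives $G\ge(1-g/\gamma_c)JD-O(L^{-1/2})>U/2L$. ∎

#### 2. Quasiparticle mode evolution

In the condensate, the BdG block at $k=2\pi/L$ has entries $O(1/L)$, so the gap closes as $L\to\infty$. The soliton behaves differently.

**Theorem 2.** *The continuous quasiparticle bands of every soliton are $\pm[\omega,\omega+4J]$, where*

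$$\omega=-\mu-2J=2e+JD\ \ge\ 2e+J/54.\tag{11}$$

*Only finitely many modes lie in $(0,\omega)$. The edge $\omega$ increases strictly when $\gamma$ and $U$ are scaled up together.*

*Proof.* Pairing the stationary equation with $\Psi$ counts the quartic terms twice. This gives $\mu=-2J+JD+2(-e-JD)$, which is (11). The form $\mathcal H(v)$ equals $JD(v)+\omega\|v\|^2$ plus local terms quadratic in $\Psi$. These terms are compact and do not change the essential spectrum.

Far from the peak, the stationary equation gives

$$(2J+\omega-o(1))|\Psi_j|\le(J+o(1))(|\Psi_{j-1}|+|\Psi_{j+1}|),$$

so $\Psi$ decays exponentially. Hardy's inequality states that $\sum_{k\ge0}|v_{k+1}-v_k|^2\ge\sum_{k\ge1}|v_k|^2/4k^2$ when $v_0=0$. It implies $\mathcal H\ge\omega\|v\|^2$ for all $v$ vanishing on a large fixed interval, a subspace of finite codimension. On the span of the modes in $(0,\omega)$, however, $\langle X,\mathsf HX\rangle<\omega\langle X,\sigma_zX\rangle\le\omega\|X\|^2$. That span is therefore finite dimensional.

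Scaling up $\gamma$ and $U$ strictly increases $e$, because the quartic energy of a soliton is negative. It changes the minimizers as lowering $J$ does, so $D$ does not decrease. ∎

The band edge thus jumps to $JD>0$ at the transition and then grows linearly with $g$. Physically, $\omega$ is the energy needed to release one atom from the soliton.

### C. Phase diagram

#### 1. Strong repulsion

**Theorem 3.** *For every $\phi$, as $U/J\to\infty$,*

$$\gamma_c=\frac U{2\sqrt2}+\frac{3\sqrt6}2J+o(J).\tag{12}$$

*The threshold solitons converge in norm to (10), up to translation and global phase, and the jump of the band edge tends to $2J$.*

*Proof.* Consider first a normalized state with $R=0$. Equation (5) gives $\Delta_j^2=2n_jn_{j+1}$, so $n_{j+1}/n_j=q_*^{\pm1}$ on every bond. Put the peak at $j=0$ and set $t=\sqrt3\,n_0$. The excesses $n_j-n_0q_*^{|j|}$ are nonnegative and sum to $1-t$. For $j\ne0$ we also have $n_j+n_0q_*^{|j|}\le(1+q_*)n_0$. Hence

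$$I\le I_*t^2+(\sqrt3-1)\,t(1-t)\le I_*\big[1-(1-t)^2\big].$$

So $I\le I_*$, with equality only for (10).

Now fix $J$ and take threshold solitons with $U\to\infty$. They satisfy $JD+(U/2\sqrt2)R=\delta P$ with $\delta$ bounded, so $R\to0$. Order their sites by decreasing density. Pass to a subsequence along which each separation between these sites either stabilizes or diverges. Centering on the resulting clusters produces pointwise limits $\Phi^i$, with squared norms $m_i$ obeying $\sum m_i\le1$.

The $k$th largest density is at most $1/k$, so $\lim I=\sum I(\Phi^i)$. This is positive by (7). Fatou's lemma gives $R(\Phi^i)=0$ and $\liminf D\ge2\sum m_i$. Therefore

$$\liminf\delta\ \ge\ \frac{2J\sum m_i}{\sqrt2\,I_*\sum m_i^2}\ \ge\ \frac{3\sqrt6\,J}{2\max m_i}.$$

Comparison with (9) forces a single profile with $m=1$ and $I=I_*$. This proves (12) and the convergence, and then $\omega=JD\to2J$. ∎

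The ratio $U/|\gamma|=2\sqrt2$ is consequently a sharp dividing line. At or above it, no atom number produces a soliton ground state. Below it, a sufficiently large atom number always does.

#### 2. Imaginary gauge coupling

Let $U=0$ and $\gamma=ig$; the case $-ig$ follows by complex conjugation. Minimizing over the phase of each bond gives $H=-B$, where

$$B=2\sum_jK_j,\qquad K_j=T_ja_ja_{j+1},\qquad T_j=\sqrt{J^2+g^2\Delta_j^2},\qquad a_j=\sqrt{n_j}.$$

From now on the peak is at site $0$. On each side we label the sites $0,1,2,\dots$ outward, and $\sum_\pm$ sums over the two sides.

**Theorem 4.** *For imaginary $\gamma$ and $U=0$, $\ 1.88J<\gamma_c<1.90J$.*

*Proof.* Set $J=1$. The normalized state with $a_{\pm j}/a_0=\frac37(\frac38)^{j-1}$ gives $B>1.773+0.197+0.031>2$ at $g=1.9$. The three terms come from the first, second and remaining pairs of bonds. This proves the upper bound.

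For the lower bound let $g\le1.92$, $n=n_0$ and $\kappa=0.16g^2<0.59$. The inequality $q(1-q)\le0.16(1+q+q^2)$ shows that $K_j^2\le n_j[n_{j+1}+\kappa(n_j^3-n_{j+1}^3)]$ when $n_j\ge n_{j+1}$. Thus, for $\lambda>0$,

$$2K_j\le n_j/\lambda+\lambda\big[n_{j+1}+\kappa(n_j^3-n_{j+1}^3)\big].\tag{13}$$

On a bond that rises outward, $n_j+2n_{j+1}\le1$, so $n_j^2+n_jn_{j+1}+n_{j+1}^2\le\min(\frac13,3n^2)$. Exchanging the two sites shows that (13) holds on such bonds too, provided

$$1-\lambda^{-2}\ge2\kappa\min(\tfrac13,3n^2).\tag{14}$$

Any $\lambda^2\ge1.65$ satisfies (14).

For $n\le\frac12$ choose $\lambda^2=(1+n)/(1-n+2\kappa n^3)$. Then $1-\lambda^{-2}\ge1.7n/(1+n)$, which implies (14). Summing (13) gives

$$B^2/4\le1-n^2[1-2\kappa n(1+n)]<1.$$

For larger $n$ we treat the two central bonds more accurately. Suppose that, with $A=1+bg^2n^2$,

$$q(1-q)^2+0.16Aq^3\le bq+b'\qquad(0\le q\le1).$$

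Then $K_0^2\le n[A(n_1-\kappa n_1^3)+b'g^2n^3]$. Using (13) on all other bonds, we obtain

$$B\le Y_1/\lambda+\lambda Y_2,\qquad Y_1=1-n+2nA,\qquad Y_2=1-n+2b'g^2n^3/A.\tag{15}$$

Two choices of tangent line suffice.

(i) Let $g=1.92$ and $\frac12\le n\le\frac35$. The tangent to $q-2q^2+1.21q^3$ at $q=\frac14$ permits $(b,b')=(0.227,0.0872)$, and indeed $0.16A<0.21$. For $\lambda=2$ the bound (15) is convex in $n$, with endpoint values below $1.988$ and $1.995$. Since $B$ increases with $g$, we have shown that

$$B<2\quad\text{whenever } g\le1.92\text{ and }n_0\le\tfrac35.\tag{16}$$

(ii) Let $g=1.88$ and $n\ge\frac35$. The tangent to $q-2q^2+1.4q^3$ at $q=\frac15$ permits $(b,b')=(0.368,0.0576)$, and $0.16A<0.4$. Take $\lambda^2=Y_1/Y_2>2$, so that $B^2/4\le Y_1Y_2$. Expansion gives $A(Y_1Y_2-1)\le n^2(\Pi-1)$, where

$$\Pi=3.009n-3.494n^2+3.384n^3-2.324n^4 .$$

Here $\Pi(0.7)<0.997$, $|\Pi'(0.7)|<0.1$ and $\Pi''<-3$ everywhere. Hence $\Pi<1$.

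So no state has $B\ge2$ at $g=1.88$, and Theorem 1 gives $\gamma_c>1.88$. ∎

This confirms the numerical threshold of Ref. [5] and of the revised Ref. [6]. It excludes the value $1.67J$ in an earlier version of Ref. [6], which is where Ref. [5] finds the metastable soliton to disappear.

### D. Mode gap

Theorem 2 leaves open whether an internal mode becomes soft. We now rule this out in a region that includes the transition.

**Theorem 5.** *There are absolute constants $c,\epsilon>0$ such that every soliton with $Ug+J|\gamma_R|\le\epsilon g^2$ has $cg\le\Delta E\le\omega$. For imaginary $\gamma$ and $U=0$, moreover, $\omega\ge2e+0.66J$, the peak holds more than $3/5$ of the atoms, and the density falls by more than a factor of four per site.*

*Proof.* The upper bound is Theorem 2. For the lower bound we first take $U=0$ and $J\gamma_R=0$, allowing $J=0$. When $J=0$, a linear phase gradient removes $\phi$, so we may always assume $\gamma=ig$.

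At a maximum of $B$ every $n_j$ is positive, since an empty site next to an occupied one would allow a gain of order $\sqrt{n_j}$. Every $T_j$ is also positive, because for $J=0$ a maximum cannot lie on the convex kink of $|\Delta_j|$.

**Step 1: peak density and chemical potential.** Let $J=1$ and $W(s)=\sqrt{1+s^2}$. The trial state $a_{\pm j}/a_0=\frac25\,3^{1-j}$ gives

$$2+e\ge B_t=\big[20\,W(21g/34)+3\big]/17,$$

and $B_t>2$ at $g=1.92$.

Consider any state with $n_0\le\frac35$. Using $r(1-r^2)/(1+r^2)<0.301$ for $0\le r\le1$, we find $2\sum a_ja_{j+1}|\Delta_j|<0.723$. It follows that

$$\partial_gB\le0.723\,W'(0.6g)<\partial_gB_t .$$

Together with (16), this shows that every soliton has $n_0>\frac35$.

For $g\le1.92$ put $t=1/W(1.92n_0)$. Then $1\le T_j\le1/t$, so $T_j^{-1}+tT_j\le1+t$. Now $D=2-2\sum a_ja_{j+1}/T_j$, and Cauchy–Schwarz gives $\sum a_ja_{j+1}\le\sqrt{1-n_0^2}$. Therefore

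$$D\ge D-te\ge(1+t)\Big(2-2\sqrt{1-n_0^2}\Big)>0.66,$$

since the third expression increases with $n_0$. Monotonicity of $D$ extends this bound to all larger $g$.

By (11), $|\mu|\ge2.66+2e$. Inserting $e\ge B_t-2$ and $W(s)\ge(1+2s)/\sqrt5$ also gives $|\mu|\ge1.299g$. For $J=0$, the same trial state has $B>0.726g$, so again $n_0>\frac35$, and $|\mu|=2B>1.45g$.

We now choose energy units with $|\mu|=1$. Using Theorem 4 for the last bound,

$$J\le0.376,\qquad g\le0.77,\qquad n_0>\tfrac35,\qquad gn_0\ge1.128J.\tag{17}$$

**Step 2: shape of the soliton.** The stationary equation is $a_j=\sum_{k=j\pm1}f_{jk}a_k$. With $T$ evaluated on the bond $jk$,

$$f_{jk}=T+\frac{2g^2n_j(n_j-n_k)}T,\qquad f_{jk}^2\le J^2+g^2(3n_j-n_k)^2,$$

where the inequality is Cauchy–Schwarz. Define

$$q_j=\frac{n_{j+1}}{n_j},\qquad\beta_j=\frac{q_j}{1-q_j},\qquad\tau_j=\frac{g^2\Delta_j^2}{T_j^2},\qquad\ell_j=\frac{f_{j+1,j}}{\sqrt{q_j}}.$$

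On a falling bond, $\ell_j\sqrt{q_j}=T_j(1-2\tau_j\beta_j)\le T_j$. Because $f_{j,j+1}f_{j+1,j}\le J^2+3g^2\Delta_j^2$, the stationary equation implies

$$\ell_{j-1}\ge1-(0.1414+1.779\Delta_j^2)/\ell_j\qquad(j\ge1,\ \ell_j>0).\tag{18}$$

We claim that every bond $j\ge1$ falls and has $\ell_j\ge0.8$. Far out, $|f_{jk}|\le0.38$ and the numerator in (18) is below $0.15$. There are arbitrarily distant $k$ with $a_{k+1}\le a_k$, and for these $\ell_{k-1}\ge0.62$. Two applications of (18) give $\ell_{k-3}\ge0.8$, which forces that bond to fall.

Proceed inward. If the claim holds for bond $j$, then

$$\ell_{j-1}\ge0.823-2.224\,n_j^2.\tag{19}$$

For $j\ge2$ we have $n_{j-1}+n_j<0.4$. If $n_{j-1}\le n_j$, then $\ell_{j-1}^2\le J^2n_{j-1}/n_j+9g^2n_{j-1}n_j$. This gives $\ell_{j-1}<0.6$ for $n_j\le0.3$ and $\ell_{j-1}<0.46$ for $n_j\ge0.3$. Both contradict (19).

So bond $j-1$ falls, $n_j<0.2$, and $\ell_{j-1}\ge0.734$. If $n_j\ge0.1$, then $q_{j-1}\ge\frac13$ and $|\Delta_{j-1}|\le0.2$. This contradicts $q_{j-1}\le T_{j-1}^2/\ell_{j-1}^2<0.31$. Hence $n_j<0.1$, and (19) completes the induction.

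Next suppose $q_0\ge\frac14$. Then $\sqrt{q_0}\ge\max(0.5,\,0.2+1.5n_1)$, because $q_0\ge n_1/(1-n_1)$ and $n_1<0.4$. Multiplying by (19) gives $\ell_0\sqrt{q_0}\ge0.367$; on $0.2\le n_1\le0.4$ the product is concave, so the endpoints suffice. But (17) gives smaller upper bounds:

- If $q_0\ge\frac13$, then $T_0\ge1.068J$ since $q_0<\frac23$. Thus $\ell_0\sqrt{q_0}\le J^2/T_0<0.36$.
- If $\frac14\le q_0\le\frac13$, then $1.25J\le T_0\le0.6$. Thus $\ell_0\sqrt{q_0}\le T_0/3+2J^2/(3T_0)<0.36$.

Therefore $q_0<\frac14$ and $n_1<0.2$. It follows that $q_j\le T_j^2/0.64<0.259$ for $j\ge1$, and that the numerator in (18) is below $0.1463$ for $j\ge2$. Two further applications of (18) give $\ell_j\ge0.82$ for $j\ge1$. Collecting the consequences,

$$\begin{gathered}q_j<\tfrac14\ \ (j\ge0),\qquad q_j<0.22\ \ (j\ge2),\qquad0.74\le\ell_0\le1,\qquad\tau_0>0.4,\\ K_j\ge0.82\,n_{j+1},\qquad K_j\tau_j\le0.724\,n_j^3\qquad(j\ge1).\end{gathered}\tag{20}$$

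**Step 3: amplitude fluctuations.** Write $v_j=\Psi_j(x_j+iy_j)$, so that $\langle\Psi,v\rangle=0$ means $\sum n_jx_j=\sum n_jy_j=0$. Put $d_j=x_{j+1}-x_j$ and $u_j=x_j-\beta_jd_j$. A relative density change $2x_j$ changes $\Delta_j$ by $2u_j\Delta_j$. Expanding the energy in densities and phases gives

$$\mathcal H=\sum_\pm\sum_{j\ge0}K_j(y_{j+1}-y_j-\vartheta_j)^2+\mathcal Q,\tag{21}$$

$$\mathcal Q=\sum_\pm\sum_{j\ge0}K_j\big[d_j^2-4\tau_j(x_j+x_{j+1})u_j-4\tau_j(1-\tau_j)u_j^2\big].$$

Here $\vartheta_j$ is the change of the Peierls phase, with $\vartheta_j^2=4\tau_j(1-\tau_j)u_j^2$.

The stationary equation at the peak reads $n_0=\sum_\pm K_0[1+2\tau_0(1+\beta_0)]$. We may therefore add to $\mathcal Q$ the vanishing quantity

$$3x_0\sum_jn_jx_j=\sum_\pm\Big\{3K_0[1+2\tau_0(1+\beta_0)]x_0^2+3x_0\sum_{j\ge1}n_jx_j\Big\}.$$

We now bound each side separately. Let $F=\sum_{j\ge1}K_jd_j^2$ and $V=\sum_{j\ge1}n_j^3x_j^2$. Since $0<\beta_j<\frac13$, each bracket in $\mathcal Q$ is at least

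$$d_j^2-4\tau_j|x_jd_j|-4\tau_j(3-\tau_j)x_j^2\ \ge\ \tfrac56d_j^2-32\tau_jx_j^2.$$

From $x_{j+1}^2\le8x_j^2+\frac87d_j^2$, $n_2<0.05$ and (20), we get $V\le\frac87n_1^3x_1^2+0.004F$. The bonds $j\ge1$ therefore contribute at least

$$\tfrac56F-23.2V\ge0.74F-26.6\,n_1^3x_1^2.$$

With $m_j=\sum_{k\ge j}n_k$, summation by parts gives $\sum_{j\ge1}n_jx_j=m_1x_1+\sum_{j\ge1}m_{j+1}d_j$. By (20),

$$\sum_{j\ge1}\frac{m_{j+1}^2}{K_j}\le\frac{n_1}{4\cdot0.78^3\cdot0.82}<0.643\,n_1,$$

and hence $3\big|x_0\sum_{j\ge1}m_{j+1}d_j\big|\le2n_1x_0^2+0.73F$.

On the central bond we drop the index $0$ from $\tau,\beta,\ell$, and set $s=1-2\tau\beta$ and $\rho=m_1/n_1$. Then $K_0=n_1\ell/s$. Since $n_1\le\beta/(1+2\beta)$ and $(1+2\beta)^2\ge8(1+\tau)\beta s$, we have $26.6\,s\,n_1^2\le2.4\beta$. Using also $4\tau(1-\tau)\le1$, the contribution of one side is at least $0.01F+n_1\Xi/s$, where

$$\begin{aligned}\Xi&=\Xi_{11}x_1^2+2\Xi_{01}x_0x_1+\Xi_{00}x_0^2,\\ \Xi_{11}&=\ell(1+4\tau\beta-\beta^2)-2.4\beta,\\ \Xi_{01}&=\tfrac32\rho s-\ell[1+2\tau-\beta(1+\beta)],\\ \Xi_{00}&=\ell[4+2\tau(1+\beta)-(1+\beta)^2]-2s.\end{aligned}$$

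The parameters lie in the box $\tau\in[0.4,1]$, $\beta\in[0,\frac13]$, $\ell\in[0.74,1]$, $\rho\in[1,\frac43]$. The form $\Xi$ is affine in each of $\tau,\ell,\rho$. It is concave in $\beta$, because the coefficient of $\beta^2$ is $-\ell(x_1-x_0)^2$. Its minimum is therefore attained at a vertex. Each row below covers both endpoint values of $\rho$.

| $\tau$ | $\beta$ | $\ell$ | $\Xi_{11}\ge$ | $\lvert\Xi_{01}\rvert\le$ | $\Xi_{00}\ge$ |
|---|---|---|---|---|---|
| 0.4 | 0 | 0.74 | 0.74 | 0.67 | 0.81 |
| 0.4 | 0 | 1 | 1 | 0.30 | 1.80 |
| 0.4 | 1/3 | 0.74 | 0.25 | 0.47 | 0.96 |
| 0.4 | 1/3 | 1 | 0.62 | 0.26 | 1.82 |
| 1 | 0 | 0.74 | 0.74 | 0.72 | 1.70 |
| 1 | 0 | 1 | 1 | 1.50 | 3 |
| 1 | 1/3 | 0.74 | 0.84 | 1.40 | 2.95 |
| 1 | 1/3 | 1 | 1.42 | 2.06 | 4.22 |

In every row $\Xi_{11}\Xi_{00}>\Xi_{01}^2$, so $\Xi$ is uniformly positive definite. Moreover, $x_{j+1}^2\le2x_j^2+2d_j^2$ and (20) give

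$$\sum_{j\ge1}n_jx_j^2\le2n_1x_1^2+5F.\tag{22}$$

The constraint gives $n_0x_0^2\le\frac23\sum_{j\ne0}n_jx_j^2$. Hence $\mathcal Q\ge c_1\sum n_jx_j^2$ with an absolute constant $c_1>0$.

**Step 4: phase fluctuations and perturbation.** Since $a_ja_{j+1}/T_j\le n_j/\ell_j$,

$$K_j\vartheta_j^2\le\frac{4g^2n_j}{\ell_j}(n_jx_j-n_{j+1}x_{j+1})^2 .$$

The sum of these terms is at most a constant times $\mathcal Q$. By (21), $\mathcal H$ therefore controls $\sum K_j(y_{j+1}-y_j)^2$. Applying (22) to $y-y_0$, and using $K_0\ge0.74n_1$, shows that it also controls $\sum n_j(y_j-y_0)^2\ge\sum n_jy_j^2$. Restoring units, we obtain

$$\mathcal H(v)\ge2cg\|v\|^2\qquad\text{for }\langle\Psi,v\rangle=0,\tag{23}$$

with an absolute constant $c>0$.

Finally, scale to $g=1$, so that $J\le1$ by (7). Consider any sequence of solitons with $U+J|\gamma_R|\to0$. By the Lemma, a subsequence of translates converges to a soliton already treated. The Hessians and the projections converge in operator norm, so (23) eventually holds with $c$ in place of $2c$. This proves the existence of $\epsilon$, and (4) completes the proof. ∎

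### E. Real time dynamics

In the region of Theorem 5, positivity of the Hessian gives nonlinear stability by the usual energy argument [12]. For normalized $\Phi$ near the phase orbit of a soliton $\Psi$,

$$G(\Phi)+e\ge\tfrac12cg\,\min_\theta\|\Phi-e^{i\theta}\Psi\|^2 .$$

Start near $\Psi$ and switch on any static trap $\epsilon_j\ge0$. Let $\eta=G(\Phi)+e+\sum\epsilon_j|\Phi_j|^2$, evaluated initially. This quantity is conserved and bounds $G+e$ from above. If $\eta$ is small, the state therefore stays within $\sqrt{2\eta/cg}$ of the same phase orbit for all time. A weak trap quench can neither displace the soliton nor excite large breathing, in line with the simulations of Ref. [6].

## IV. CONCLUSIONS

For every phase of the gauge coupling and every repulsion, the D⁴NLSE has a first-order soliton transition at which the quasiparticle band detaches from zero. The phase boundary is concave in $U$ with the exact asymptote (12). On the imaginary axis at $U=0$ it lies between $1.88J$ and $1.90J$.

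The full spectrum is gapped from the transition onward for nearly imaginary coupling and weak repulsion. It is also gapped for every phase of $\gamma$ once $|\gamma|$ is large compared with $J+U$. Outside these regions we have not excluded soft modes among the finitely many below the band, and we have not optimized $c$ or $\epsilon$. All results concern the mean-field equation.
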